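# The complete spectrum of the Heckman–Polychronakos operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunkl and Gorin computed the eigenvalues of the Heckman–Polychronakos operators on symmetric and skew-symmetric polynomials, and the sum of the eigenvalues in every other isotypic block. We determine every individual eigenvalue, for all degrees, all isotypes and all $\theta>0$. The polynomial ring splits canonically into irreducible $S_N$-modules of eigenfunctions, indexed by the solutions of an explicit Wronskian equation. The derivatives of a solution at $0$ give the eigenvalues, and its vanishing orders at $1$ give the isotype. For hook isotypes we obtain a product formula. For $N\ge 6$ we show that no general formula in radicals exists.

## 1. Introduction

### 1.1. The problem and previous results

Fix $N\ge1$ and $\theta>0$. On $\mathbb C[x]=\mathbb C[x_1,\dots,x_N]$ put
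$$\mathcal D_i=\frac{\partial}{\partial x_i}+\theta\sum_{j\ne i}\frac{1-(ij)}{x_i-x_j},\qquad u_i=x_i\mathcal D_i,\qquad \mathcal P_m=\sum_{i=1}^N u_i^m .$$
The Heckman–Polychronakos operators $\mathcal P_m$ commute with each other and with $S_N$.

Write a partition with $N$ parts, zeros included, as $\lambda=(d_1^{n_1},\dots,d_p^{n_p})$ with $d_1>\dots>d_p\ge0$. Set
$$\mathbf n=(n_1,\dots,n_p),\qquad \ell_i=\lambda_i+\theta(N-i),\qquad z_a=d_a+\theta(n_{a+1}+\dots+n_p).$$
Then
$$z_a>z_b+\theta n_b\qquad(a<b).\tag{1}$$

Let $V_\lambda$ be the span of the permutations of $x^\lambda$. Let $M_\lambda$ be the span of the corresponding nonsymmetric Jack polynomials (see §2). Then $\mathbb C[x]=\bigoplus_\lambda M_\lambda$, and each $M_\lambda$ is stable under all $\mathcal P_m$. The $S_N$-module $M_\lambda\cong V_\lambda$ contains the irreducible module $S^\tau$ with multiplicity the Kostka number $K_{\tau,\mathbf n}$.

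So for each pair $(\lambda,\tau)$ there are $K_{\tau,\mathbf n}$ joint eigenvalues to find, each repeated $\dim\tau$ times. These are the numbers $\mathrm{eig}_m(\lambda,\tau,i)$ of [DG]. The following was known about them.

* Dunkl and Gorin [DG] found them for $\tau=(N)$, for $\tau=(1^N)$, for $p\le2$, and for $N=3$. Their general theorem gives the sum $\sum_i\mathrm{eig}_m(\lambda,\tau,i)$ in terms of spherical functions of $S_N$.
* Dunkl evaluated these spherical functions, and hence the sums, for hooks $\tau$ [D1] and for two-row $\tau$ with $p=3$ [D2].
* Thibon [T] and Liu [L] studied stable and deformed versions of the spectrum on symmetric polynomials.

Related results on spin chains are discussed in §1.3.

### 1.2. Results

Consider tuples $f=(f_1,\dots,f_p)$ of complex polynomials
$$f_a(t)=\sum_{s=0}^{n_a}c_{a,s}(-t)^s,\qquad c_{a,0}=1,$$
and put $\varphi_a=t^{z_a/\theta}f_a(t)$. Let $\mathcal W_\lambda$ be the set of solutions of
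$$\operatorname{Wr}(\varphi_1,\dots,\varphi_p)=(1-t)^N\,\operatorname{Wr}\big(t^{z_1/\theta},\dots,t^{z_p/\theta}\big).\tag{2}$$

To write this in coordinates, let $\mathbf s$ range over integer vectors with $0\le s_a\le n_a$. Put $|\mathbf s|=\sum s_a$ and
$$c_{\mathbf s}=\prod_a c_{a,s_a},\qquad \Delta(\mathbf s)=\prod_{a<b}\frac{z_a+\theta s_a-z_b-\theta s_b}{z_a-z_b},\qquad \mathcal E_k(c)=\sum_{|\mathbf s|=k}\Delta(\mathbf s)\,c_{\mathbf s}.$$
By (1), $\Delta(\mathbf s)>0$. By multilinearity and Vandermonde's formula, the ratio of the two Wronskians in (2) is $\sum_{k=0}^N\mathcal E_k(c)(-t)^k$. So (2) is the following system of $N$ equations in $N$ unknowns:
$$\mathcal E_k(c)=\binom Nk,\qquad k=1,\dots,N.\tag{3}$$

For $f\in\mathcal W_\lambda$, the orders of vanishing at $t=1$ of the nonzero elements of $\operatorname{span}(\varphi_1,\dots,\varphi_p)$ form a set $\{\mu_i+p-i\}_{i=1}^p$, where $\mu$ is a partition. The Wronskian vanishes there to order $|\mu|$, so $|\mu|=N$. We call $\tau(f)=\mu$ the *type* of $f$.

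**Theorem A.** *For every $\theta>0$ and every $\lambda$ there is a canonical orthogonal decomposition $M_\lambda=\bigoplus_{f\in\mathcal W_\lambda}M_f$ with the following properties.*

1. *$M_f$ is an irreducible $S_N$-module isomorphic to $S^{\tau(f)}$.*
2. *For every $m\ge0$, the operator $\mathcal P_m$ acts on $M_f$ by the scalar*
$$\mathrm{eig}_m(f)=\sum_{a=1}^p w_a\,z_a^m,\qquad w_a=-f_a'(0)\prod_{b\ne a}\Big(1+\frac{\theta}{z_a-z_b}\Big).\tag{4}$$
3. *Exactly $K_{\tau,\mathbf n}$ solutions have type $\tau$, and each has multiplicity $\dim\tau$ as a solution of (3). In every solution, all $c_{a,s}$ and all $w_a$ are real and strictly positive.*

**Example.** Let $\mathbf n=(2,1)$ and $\varepsilon=\theta/(z_1-z_2)$. System (3) reads
$$(1+\varepsilon)c_{1,1}+(1-\varepsilon)c_{2,1}=3,\qquad (1+2\varepsilon)c_{1,2}+c_{1,1}c_{2,1}=3,\qquad (1+\varepsilon)c_{1,2}c_{2,1}=1 .$$
It has a simple solution with $(w_1,w_2)=(2-2\varepsilon,1+2\varepsilon)$ and a double solution with $(w_1,w_2)=(2+\varepsilon,1-\varepsilon)$. This agrees with [DG, §6(ii)].

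We prove Theorem A by diagonalizing a larger family of operators. For $I=\{i_1<\dots<i_k\}\subset[N]=\{1,\dots,N\}$, the Cherednik operators of $I$ are the commuting operators
$$y^I_j=u_{i_j}+\theta\sum_{l<j}(i_l\,i_j),\qquad j=1,\dots,k.$$
For a symmetric polynomial $h$ in $k$ variables and weights $g\in\mathbb C^N$, put
$$h_I=h(y_1^I,\dots,y_k^I),\qquad g_I=\prod_{i\in I}g_i,\qquad \mathcal P_h(g)=\sum_{|I|=k}g_I\,h_I .$$
The case $k=1$ gives $\sum_i g_i(x_i\mathcal D_i)^m$. The case $k=N$ gives the symmetric polynomials in the usual Cherednik operators. Finally, let
$$Y_{\mathbf s}=\{z_a+j\theta:\ 1\le a\le p,\ 0\le j<s_a\},$$
so that $Y_{\mathbf n}=\{\ell_1,\dots,\ell_N\}$.

**Theorem B.** *For each $g\in\mathbb C^N$ the operators $\mathcal P_h(g)$, over all $k$ and $h$, commute. Their joint eigenvalues on $M_\lambda$, with algebraic multiplicity, are*
$$\sum_{|\mathbf s|=k}\Delta(\mathbf s)\,c_{\mathbf s}\,h(Y_{\mathbf s}),$$
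*where $c$ runs over the solutions, with multiplicity, of*
$$\mathcal E_j(c)=e_j(g_1,\dots,g_N),\qquad j=1,\dots,N.\tag{5}$$
*If the $g_i$ are real and distinct, the joint spectrum on $M_\lambda$ is simple. For $g=\mathbf 1=(1,\dots,1)$, the joint eigenspaces in $\mathbb C[x]$ are exactly the modules $M_f$.*

For hooks we can solve (2). Put
$$G_\lambda(v)=\frac1\theta\bigg(1-\prod_{i=1}^N\Big(1-\frac{\theta}{v-\ell_i}\Big)\bigg).$$

**Theorem C.** *The function $G_\lambda$ has exactly $p-1$ zeros, and they satisfy $z_1>\xi_1>z_2>\dots>\xi_{p-1}>z_p$. The joint eigenvalues of isotype $(N-k,1^k)$ in $M_\lambda$ are indexed by the $k$-element subsets $J\subset\{1,\dots,p-1\}$, and are given by*
$$\sum_{m\ge0}\frac{\mathrm{eig}_m}{v^{m+1}}=G_\lambda(v)\prod_{j\in J}\Big(1+\frac{\theta}{v-\xi_j}\Big).\tag{6}$$
*For $p=N\ge6$, the eigenvalues of $\mathcal P_2$ of isotype $(N-1,1)$, viewed as algebraic functions, are not expressible by radicals over $\mathbb C(\theta,\lambda_1,\dots,\lambda_N)$.*

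The case $k=0$ is the Dunkl–Gorin formula for Jack polynomials. The case $N=p=3$, $k=1$ produces the square root in [DG, §6(iv.b)].

**Theorem D.** *If at most two of the $n_a$ exceed $1$, then the $M_f$ are exactly the joint eigenspaces of $\mathcal P_1,\dots,\mathcal P_{p-1}$ in $M_\lambda$. "Two" cannot be replaced by "three": for $\lambda=(3^{14},2^9,0^{13})$ and every $\theta>0$, each $\mathcal P_m$ has the same eigenvalue on the isotypes $(18,9,9)$ and $(15,15,6)$.*

### 1.3. Relation to the Bethe ansatz

Through the Yangian action of [BGHP], the $\mathcal P_m$ correspond to a periodic XXX transfer matrix. A part of multiplicity $n_a$ corresponds to a site carrying the $n_a$-th symmetric power. Ferrando, Lamers, Levkovich-Maslyuk and Serban [FLLS] applied the Bethe ansatz in this way to the $\mathfrak{sl}_2$ spin Calogero–Sutherland model.

For chains of vector representations, see [MTV1, CLV] for completeness of the Bethe ansatz and [GZZ] for spectral equations of the kind (5). After translation, these works concern the case where $\lambda$ has *distinct parts*. I do not claim the spin-chain form of that case as new.

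A differential Wronskian is to be expected from the duality between XXX chains and trigonometric Gaudin models; see [FRU] and its references. For the Wronski map on pairs of quasi-polynomials see [STV], and for reality criteria see [MTV3].

To my knowledge, the following are new:

* the complete spectrum for arbitrary multiplicities $\mathbf n$ and arbitrary $\tau$, with no genericity assumption;
* the accompanying multiplicity and positivity statements;
* Theorems C and D;
* the method of proof, which rests on the projector identity of Lemma 2.

No Bethe ansatz result is used below. The graded dimension count in Lemma 4 follows an idea of Mukhin, Tarasov and Varchenko [MTV2]. The sums over subsets were suggested by [MTV1] and by Karp and Purbhoo [KP]. The shape of (6) was suggested by the $\mathfrak{gl}(1|1)$ Bethe ansatz.

## 2. Preliminaries

### 2.1. The nonsymmetric Jack basis

This subsection recalls standard material [C, O] in our conventions.

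The $u_i$ are self-adjoint, and $S_N$ acts unitarily, for the scalar product on the torus with weight $\prod_{i<j}|x_i-x_j|^{2\theta}$ [DG, §4]. The relations $[\mathcal D_i,\mathcal D_j]=0$ and $[\mathcal D_i,x_j]=-\theta(ij)$ for $i\ne j$ give $[u_i,u_j]=-\theta(u_i-u_j)(ij)$. It follows that the self-adjoint operators $y_i=y_i^{[N]}$ commute. With $\sigma_i=(i,i+1)$ we have
$$y_{i+1}=\sigma_iy_i\sigma_i+\theta\sigma_i,\qquad \sigma_iy_j=y_j\sigma_i\quad(j\ne i,i+1).\tag{7}$$
Hence symmetric polynomials in $y_1,\dots,y_k$ commute with $S_k\times S_{N-k}$. Therefore
$$\sigma h_I\sigma^{-1}=h_{\sigma I}\qquad(\sigma\in S_N).\tag{8}$$

Encode a permutation $\gamma$ of $\lambda$ by the word $\omega\in\{1,\dots,p\}^N$ with $\gamma_i=d_{\omega_i}$. Put
$$\bar\omega_i=z_{\omega_i}+\theta\,\#\{j<i:\omega_j=\omega_i\}.$$
Modulo the spaces $V_\nu$ with $\nu$ strictly below $\lambda$ in dominance order, we have [DG, §4]
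$$u_ix^\gamma\equiv T_ix^\gamma:=z_{\omega_i}x^\gamma-\theta\sum_{j:\gamma_j>\gamma_i}(ij)x^\gamma .\tag{9}$$
So $y_ix^\gamma$ is congruent to $\bar\omega_ix^\gamma$ plus lexicographically larger monomials of $V_\lambda$. The vector $\bar\omega$ is a permutation of $(\ell_1,\dots,\ell_N)$, and it determines both $\lambda$ and $\omega$. Thus $\mathbb C[x]$ has an orthonormal basis of joint eigenvectors of the $y_i$, with distinct joint eigenvalues.

For fixed $\lambda$, call these vectors $b_\omega$, so that $y_ib_\omega=\bar\omega_ib_\omega$. Their span is $M=M_\lambda$. It is a joint eigenspace of the symmetric polynomials in $y_1,\dots,y_N$, so it is stable under $S_N$ and the $u_i$. Taking the component in $V_\lambda$ gives an $S_N$-isomorphism $M\to V_\lambda$ that carries $u_i$ to $T_i$.

Put $\kappa=\theta/(\bar\omega_{i+1}-\bar\omega_i)$. By (7), the vector $(\sigma_i-\kappa)b_\omega$ is zero or a joint eigenvector with eigenvalues $\sigma_i\bar\omega$. It is therefore orthogonal to $b_\omega$ and has squared norm $1-\kappa^2$. So
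$$\sigma_ib_\omega=\kappa\, b_\omega+\beta\, b_{\sigma_i\omega},\qquad |\beta|^2=1-\frac{\theta^2}{(\bar\omega_{i+1}-\bar\omega_i)^2}.\tag{10}$$
If $\omega_i=\omega_{i+1}$ then $\beta=0$. Otherwise $\beta\neq0$, by (1). Consequently
$$b_{\sigma\omega}\in\mathbb C[S_k]\,b_\omega\qquad\text{for all }k\le N\text{ and }\sigma\in S_k.\tag{11}$$

### 2.2. Projectors

From now on all operators act on $M$. The sets $Y_{\mathbf s}$ with $|\mathbf s|=k$ are distinct. Choose a symmetric polynomial $h$ equal to $1$ at $Y_{\mathbf s}$ and to $0$ at the others, and put $\Pi_{I,\mathbf s}=h_I$ for $|I|=k$.

For $I=[k]$ this is the orthogonal projector onto the span of those $b_\omega$ whose first $k$ letters contain each letter $a$ exactly $s_a$ times. By (8), every $\Pi_{I,\mathbf s}$ is an orthogonal projector, and for every symmetric $h$,
$$\sigma\Pi_{I,\mathbf s}\sigma^{-1}=\Pi_{\sigma I,\mathbf s},\qquad \sum_{|\mathbf s|=|I|}\Pi_{I,\mathbf s}=1,\qquad h_I=\sum_{|\mathbf s|=|I|}h(Y_{\mathbf s})\,\Pi_{I,\mathbf s}.\tag{12}$$
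Write $\epsilon_a$ for the $a$-th unit vector.

**Lemma 1.** *(a) If $I\subset K$, then $\Pi_{I,\mathbf s}$ and $\Pi_{K,\mathbf r}$ commute, and their product vanishes unless $\mathbf s\le\mathbf r$ coordinatewise.*

*(b) If $\mathbf s,\mathbf s'$ have disjoint supports and $I\cap J\ne\emptyset$, then $\Pi_{I,\mathbf s}\Pi_{J,\mathbf s'}=0$.*

*Proof.* For (a), conjugate so that $I$ and $K$ are initial intervals. Both projectors are then diagonal in the basis $b_\omega$, and the claim follows from their description above.

For (b), take $i\in I\cap J$ and insert $1=\sum_a\Pi_{\{i\},\epsilon_a}$ between the two factors. Each term vanishes by (a). ∎

## 3. The Wronskian equation holds for operators

**Lemma 2.** *Let $\mathbf s,\mathbf s'$ have disjoint supports, with $|\mathbf s|=k$ and $|\mathbf s'|=l$. If $|K|=k+l$, then*
$$\sum_{I\sqcup J=K,\ |I|=k}\Pi_{I,\mathbf s}\,\Pi_{J,\mathbf s'}=\frac{\Delta(\mathbf s)\Delta(\mathbf s')}{\Delta(\mathbf s+\mathbf s')}\;\Pi_{K,\mathbf s+\mathbf s'} .$$

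*Proof.* We may take $K=[k+l]$. Call the left side $X$. It commutes with $S_K$. By Lemma 1(a), it commutes with each $\Pi_{K,\mathbf r}$, and $X\Pi_{K,\mathbf r}=0$ unless $\mathbf r\ge\mathbf s$ and $\mathbf r\ge\mathbf s'$. These inequalities force $\mathbf r=\mathbf s+\mathbf s'$. It remains to compute $X$ on $U=\operatorname{im}\Pi_{K,\mathbf s+\mathbf s'}$.

Call the letters in the support of $\mathbf s$ red and those in the support of $\mathbf s'$ blue. For $b_\omega\in U$, let $\operatorname{inv}(\omega)$ be the number of pairs $i<j\le k+l$ with $\omega_i$ blue and $\omega_j$ red. The subspace
$$U_0=U\cap\operatorname{im}\Pi_{[k],\mathbf s}$$
is spanned by the $b_\omega\in U$ with $\operatorname{inv}(\omega)=0$. By (11), $U=\mathbb C[S_K]U_0$. So it suffices to show that $X$ acts on $U_0$ by the stated scalar.

By Lemma 1(b), only the term with $J=K\setminus[k]$ can be nonzero on $U_0$. Let $\sigma\in S_K$ move this block $J$ onto $[l]$, preserving the order within $J$ and within $[k]$. Then
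$$X|_{U_0}=\Pi_{[k],\mathbf s}\;\sigma^{-1}\,\Pi_{[l],\mathbf s'}\,\sigma\,|_{U_0}.$$
In particular $XU_0\subset U_0$.

Let $b_\omega\in U_0$. Write $\sigma$ as a product of $kl$ adjacent transpositions and expand $\sigma b_\omega$ by (10). Each step either keeps the word or swaps two adjacent letters, so it raises $\operatorname{inv}$ by at most $1$. The projector $\Pi_{[l],\mathbf s'}$ retains only words with $\operatorname{inv}=kl$. Hence the only surviving term is the one in which every step is a swap.

In that term each red letter in $K$ crosses each blue letter in $K$ exactly once, and each letter carries its value $\bar\omega_i$ with it. Thus $\Pi_{[l],\mathbf s'}\sigma b_\omega=\beta_\omega b_{\sigma\omega}$, where
$$|\beta_\omega|^2=\rho:=\prod_{y\in Y_{\mathbf s},\ y'\in Y_{\mathbf s'}}\Big(1-\frac{\theta^2}{(y-y')^2}\Big).$$
For $b_\omega,b_{\omega'}\in U_0$ this gives
$$\langle Xb_\omega,b_{\omega'}\rangle=\langle\Pi_{[l],\mathbf s'}\sigma b_\omega,\ \Pi_{[l],\mathbf s'}\sigma b_{\omega'}\rangle=\rho\,\delta_{\omega\omega'} .$$
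So $X=\rho$ on $U_0$.

To evaluate $\rho$, fix a red $a$ and a blue $b$, and put $F(i,j)=z_a+i\theta-z_b-j\theta$. The contribution of this pair telescopes:
$$\prod_{i=0}^{s_a-1}\prod_{j=0}^{s'_b-1}\frac{F(i+1,j)\,F(i,j+1)}{F(i,j)\,F(i+1,j+1)}=\frac{F(s_a,0)\,F(0,s_b')}{F(0,0)\,F(s_a,s_b')}.$$
This is the contribution of $\{a,b\}$ to $\Delta(\mathbf s)\Delta(\mathbf s')/\Delta(\mathbf s+\mathbf s')$. All pairs that are not red–blue contribute $1$ to that ratio. ∎

Define
$$C_{\mathbf s}(g)=\frac1{\Delta(\mathbf s)}\sum_{|I|=|\mathbf s|}g_I\,\Pi_{I,\mathbf s},\qquad C_{a,s}(g)=C_{s\epsilon_a}(g).$$
By (12),
$$\mathcal P_h(g)=\sum_{|\mathbf s|=k}\Delta(\mathbf s)\,h(Y_{\mathbf s})\,C_{\mathbf s}(g).\tag{13}$$
Conversely, each $C_{\mathbf s}(g)$ is the restriction to $M$ of some $\mathcal P_h(g)$.

**Proposition 3.** *For fixed $g$, the operators $C_{a,s}=C_{a,s}(g)$ commute. They satisfy $C_{\mathbf s}=\prod_aC_{a,s_a}$ and $\mathcal E_k(C)=e_k(g)$ for all $k$.*

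*Proof.* Let $\mathbf s,\mathbf s'$ have disjoint supports. By Lemma 1(b), only disjoint pairs $I,J$ contribute to $C_{\mathbf s}C_{\mathbf s'}$. Grouping them by $K=I\sqcup J$ and applying Lemma 2 gives $C_{\mathbf s}C_{\mathbf s'}=C_{\mathbf s+\mathbf s'}$. This proves the factorization. It also shows that $C_{a,s}$ and $C_{b,s'}$ commute when $a\ne b$.

Taking $h=1$ in (13) gives $\mathcal E_k(C)=e_k(g)$.

Now fix $a$. For $k\le n_a$, the $k$-th equation expresses $C_{a,k}$ as a polynomial in the $C_{a,s}$ with $s<k$ and the $C_{b,s'}$ with $b\ne a$. By induction, $C_{a,k}$ lies in the unital algebra generated by the $C_{b,s'}$ with $b\ne a$. So it commutes with every $C_{a,s}$. ∎

## 4. Every solution occurs

Let $\mathcal A=\mathbb C[c_{a,s}:1\le a\le p,\ 1\le s\le n_a]$, graded by $\deg c_{a,s}=s$. Let
$$\mathcal M=(M\otimes\mathbb C[g])^{S_N}$$
be the space of polynomial maps $F:\mathbb C^N\to M$ with $F(\sigma g)=\sigma F(g)$, graded by degree in $g$.

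We have $\sigma C_{a,s}(g)\sigma^{-1}=C_{a,s}(\sigma g)$. So, by Proposition 3, the rule $(c_{a,s}F)(g)=C_{a,s}(g)F(g)$ makes $\mathcal M$ a graded $\mathcal A$-module. The element $\mathcal E_k$ acts as multiplication by $e_k(g)$.

Let $J_\lambda\in M$ be a nonzero $S_N$-invariant vector, that is, the Jack polynomial. Regard it as a constant map in $\mathcal M$.

**Lemma 4.** *The map $\mathcal A\to\mathcal M$, $q\mapsto qJ_\lambda$, is an isomorphism.*

*Proof.* For any polynomial $Q$ we have $Q(\mathcal E)J_\lambda=Q(e(g))J_\lambda$. So $\mathcal E_1,\dots,\mathcal E_N$ are algebraically independent. Since $\mathcal A$ has transcendence degree $N$, every nonzero $q\in\mathcal A$ is algebraic over $\mathbb C[\mathcal E]$.

As $\mathcal A$ is a domain, an equation of least degree for $q$ has nonzero constant term $Q(\mathcal E)$, and $q$ divides that term. Since $Q(\mathcal E)J_\lambda\ne0$, we get $qJ_\lambda\ne0$. The map is therefore injective.

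The module $M\cong V_\lambda$ is induced from the trivial module of $S_{\mathbf n}=S_{n_1}\times\dots\times S_{n_p}$. So $\mathcal M\cong\mathbb C[g]^{S_{\mathbf n}}$ as graded modules over $\mathbb C[g]^{S_N}$. Its Hilbert series is $\prod_a\prod_{s=1}^{n_a}(1-t^s)^{-1}$, which is also the Hilbert series of $\mathcal A$. The map is therefore surjective. ∎

The ring $\mathbb C[g]^{S_{\mathbf n}}$ is free over $\mathbb C[g]^{S_N}$ of rank $D=N!/\prod n_a!=\dim M$. By Lemma 4, $\mathcal A$ is free of rank $D$ over $\mathbb C[\mathcal E]$. Thus for every $g\in\mathbb C^N$ the algebra
$$\mathcal A_g=\mathcal A\big/\big(\mathcal E_k-e_k(g):1\le k\le N\big)$$
has dimension $D$. So (5) has finitely many solutions. The multiplicity of a solution is, by definition, the dimension of the corresponding local factor of $\mathcal A_g$.

**Proposition 5.** *For every $g$, the joint eigenvalues of the $C_{a,s}(g)$ on $M$ are exactly the solutions of (5). The dimension of each generalized eigenspace is the multiplicity of the solution. If the $g_i$ are real and distinct, all multiplicities equal $1$.*

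*Proof.* First let the $g_i$ be distinct. The $S_N$-orbit of $g$ is free, so by interpolation and averaging the evaluation map $\mathcal M\to M$, $F\mapsto F(g)$, is onto. By Lemma 4 it induces a surjection $\mathcal A_g\to M$ of $\mathcal A$-modules. Both spaces have dimension $D$, so this is an isomorphism. Hence, for every $q\in\mathcal A$,
$$\det\big(v-q(C(g))\,\big|\,M\big)=\det\big(v-q\,\big|\,\mathcal A_g\big).$$
Both sides are polynomial in $g$; for the right side this follows from freeness. So the identity holds for all $g$. Choosing $q$ to separate the solutions of (5) proves the first two assertions.

If the $g_i$ are real and distinct, the $C_{a,s}(g)$ are self-adjoint. Then $\mathcal A_g\cong M$ is a semisimple module over itself, so $\mathcal A_g$ is reduced. ∎

Now take $g=\mathbf 1$, so that (5) becomes (3). For $f\in\mathcal W_\lambda$, **define $M_f$ to be the joint eigenspace of the $C_{a,s}(\mathbf 1)$ with eigenvalues $c_{a,s}$.** These operators are self-adjoint and commute with $S_N$. So $M=\bigoplus_fM_f$ is an orthogonal decomposition into nonzero $S_N$-modules, and $\dim M_f$ is the multiplicity of $f$.

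*Proof of Theorem B.* Combine (13) with Propositions 3 and 5. For the last assertion, note also that the operators with $k=N$ separate the different $M_\lambda$. ∎

## 5. Isotypes and irreducibility

The next lemma expresses the central characters of $S_N$ through our commuting operators. For scalars $\alpha$ and $v$, with $v$ large, and for $I=\{i_1<\dots<i_k\}$, put
$$\chi_I(v)=\prod_{j=1}^k(v-y_j^I),\qquad \Omega_I=\prod_{j=1}^k\Big(\alpha+\theta\sum_{l<j}(i_l\,i_j)\Big),$$
$$\Phi_I=\chi_I(v+\alpha)\,\chi_I(v)^{-1},\qquad \Psi_I=\Omega_I\,\chi_I(v)^{-1}.$$

We use the following facts due to Jucys [J]. The factors of $\Omega_I$ commute, and
$$\Omega_I=\sum_{\sigma\in S_I}\alpha^{\operatorname{cyc}\sigma}\,\theta^{k-\operatorname{cyc}\sigma}\,\sigma,$$
where $\operatorname{cyc}\sigma$ is the number of cycles of $\sigma$ on $I$. Moreover, $\Omega_{[N]}$ acts on $S^\tau$ by $\prod_{\square\in\tau}(\alpha+\theta\operatorname{ct}\square)$, where the content $\operatorname{ct}\square$ is the column index minus the row index.

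Together with (8), the first formula gives $\sigma\Psi_I\sigma^{-1}=\Psi_{\sigma I}$.

**Lemma 6.** *For every $K\subset[N]$ we have $\Phi_K=\sum_{I\subset K}\Psi_I$.*

*Proof.* We use induction on $|K|$; the empty set is trivial. Let $n=\max K$ and $K'=K\setminus\{n\}$. For $I\subset K'$ put $X_I=\sum_{i\in I}(i\,n)$, and let $y=u_n+\theta X_{K'}$. The definitions give
$$\Phi_K=\Phi_{K'}\big(1+\alpha(v-y)^{-1}\big),\qquad \Psi_{I\cup n}\,(v-u_n-\theta X_I)=(\alpha+\theta X_I)\Psi_I .$$
For $j\in K'\setminus I$, equivariance gives $\Psi_{I\cup n}\,(j\,n)=(j\,n)\,\Psi_{I\cup j}$. Summing over $I\subset K'$, we obtain
$$\sum_I\Psi_{I\cup n}\,(v-y)=\sum_I(\alpha+\theta X_I)\Psi_I-\theta\sum_I\sum_{j\in K'\setminus I}(j\,n)\Psi_{I\cup j}.$$
Reindexed by $I\cup j$, the double sum equals $\sum_IX_I\Psi_I$. So the right side is $\alpha\sum_I\Psi_I=\alpha\Phi_{K'}$. Therefore
$$\sum_{I\subset K}\Psi_I=\Phi_{K'}+\alpha\Phi_{K'}(v-y)^{-1}=\Phi_K. \qquad∎$$

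**Proposition 7.** *Every irreducible submodule of $M_f$ is isomorphic to $S^{\tau(f)}$.*

*Proof.* Suppose $S^\tau\subset M_f$, and put $\mu=\tau(f)$. Möbius inversion in Lemma 6 gives $\sum_I(-1)^{N-|I|}\Phi_I=\Psi_{[N]}$. Evaluating on this copy of $S^\tau$ by means of (12), we get
$$\sum_{\mathbf s}(-1)^{N-|\mathbf s|}\Delta(\mathbf s)\,c_{\mathbf s}\prod_{y\in Y_{\mathbf s}}\frac{v+\alpha-y}{v-y}=\frac{\prod_{\square\in\tau}(\alpha+\theta\operatorname{ct}\square)}{\prod_i(v-\ell_i)}.\tag{14}$$

Take $\alpha=-k\theta$ with $k$ a positive integer, and let
$$R(\zeta)=\prod_{j=0}^{k-1}\Big(1-\frac{\zeta}{v-j\theta}\Big)=\sum_mR_m\zeta^m .$$
The product over $Y_{\mathbf s}$ in (14) telescopes to $\prod_aR(z_a+\theta s_a)/R(z_a)$.

Use the coordinate $r$ with $t=e^{\theta r}$, and write $\partial=d/dr$. Then $\varphi_a=\sum_s(-1)^sc_{a,s}e^{(z_a+\theta s)r}$. By Vandermonde's formula, the left side of (14) equals
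$$\frac{(-1)^N\det\big[(\partial^{p-i}R(\partial)\varphi_a)(0)\big]_{i,a=1}^p}{\prod_{a<b}(z_a-z_b)\ \prod_aR(z_a)},$$
where the entries are evaluated at $r=0$.

For a partition $\nu$ with at most $p$ parts, put $\pi_\nu=\det[(\partial^{\nu_j+p-j}\varphi_a)(0)]_{j,a}$. By the Cauchy–Binet and dual Jacobi–Trudi formulas, the determinant in the numerator is the finite sum
$$\sum_\nu\pi_\nu\det[R_{\nu_j-j+i}]=\sum_\nu(-1)^{|\nu|}\,\pi_\nu\;\mathsf s_{\nu'}\Big(\frac1v,\frac1{v-\theta},\dots,\frac1{v-(k-1)\theta}\Big).$$
Here $\mathsf s_{\nu'}$ is the Schur polynomial of the conjugate partition.

The span of the $\varphi_a$ has a basis with vanishing orders $\mu_j+p-j$ at $r=0$. So $\pi_\mu\ne0$, and $\pi_\nu=0$ unless $\nu\supseteq\mu$. Multiply (14) by $v^N$ and let $v\to\infty$. Since $|\mu|=N$, only the term $\nu=\mu$ survives:
$$\frac{\pi_\mu\;\mathsf s_{\mu'}(1^k)}{\prod_{a<b}(z_a-z_b)}=(-\theta)^N\prod_{\square\in\tau}(k-\operatorname{ct}\square).$$

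By the hook-content formula [M, I.3, Ex. 4], $\mathsf s_{\mu'}(1^k)$ equals $\prod_{\square\in\mu}(k-\operatorname{ct}\square)$ times a nonzero constant independent of $k$. As $k$ is arbitrary, $\mu$ and $\tau$ have the same multiset of contents. Hence $\mu=\tau$. ∎

**Proposition 8.** *$M_f$ is irreducible.*

*Proof.* By Proposition 7, $M_f\cong(S^\tau)^{\oplus m}$ for some $m\ge1$. Let $\mathcal M_j\subset\mathcal M$ be the $\mathcal A$-submodule of maps vanishing to order at least $j$ at $g=\mathbf 1$. Let $H_j$ be the space of homogeneous polynomials of degree $j$ in $g_1-1,\dots,g_N-1$. Since $S_N$ fixes $\mathbf 1$,
$$\mathcal M_j/\mathcal M_{j+1}=(M\otimes H_j)^{S_N},$$
and $c_{a,s}$ acts on this quotient as $C_{a,s}(\mathbf 1)\otimes1$.

Let $d$ be the least $j$ for which $S^\tau$ occurs in $H_j$. It exists because $\mathbb C[g]$ contains the regular representation. By Lemma 4, $\mathcal M/\mathcal M_{d+1}$ is a finite-dimensional cyclic $\mathcal A$-module. Its generalized eigenspace at $f$ is a direct summand, so it is also cyclic.

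Since $S^\tau$ is self-dual, $(M_f\otimes H_j)^{S_N}=0$ for $j<d$. So that generalized eigenspace is $(M_f\otimes H_d)^{S_N}$. This space has dimension at least $m$, and $\mathcal A$ acts on it by scalars. A cyclic module with scalar action has dimension at most $1$. Hence $m=1$. ∎

*Proof of Theorem A.* Part 1 is Propositions 7 and 8. Part 2 is (13) with $k=1$, because
$$c_{a,1}=-f_a'(0),\qquad \Delta(\epsilon_a)=\prod_{b\neq a}\Big(1+\frac\theta{z_a-z_b}\Big).$$

In part 3, the number of solutions of type $\tau$ follows from part 1 and Young's rule for $V_\lambda$. The multiplicity of each is $\dim M_f=\dim\tau$.

For positivity, fix $\mathbf s$. The sum of the images of the $\Pi_{I,\mathbf s}$ is $S_N$-stable and contains some $b_\omega$. By (11) it is all of $M$. So $\sum_I\Pi_{I,\mathbf s}=\Delta(\mathbf s)C_{\mathbf s}(\mathbf 1)$ is positive definite. Since $\Delta(\mathbf s)>0$, all $c_{a,s}$ and $w_a$ are positive. ∎

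## 6. Hooks: proof of Theorem C

Put
$$L(v)=\prod_a(v-z_a),\qquad L^+(v)=\prod_a(v-z_a-\theta n_a).$$
Telescoping gives $G_\lambda=(L-L^+)/(\theta L)$. The polynomial $L-L^+$ has leading term $\theta Nv^{p-1}$. By (1), it does not vanish at any $z_a$. We keep the notation $t=e^{\theta r}$ and $\partial=d/dr$.

**Step 1: a hypergeometric equation.** Consider
$$(L-L^+)(\partial)\,\psi=(e^{\theta r}-1)\,L^+(\partial)\,\psi.\tag{15}$$
It has the solutions
$$\psi_a=\sum_{s=0}^{n_a}q_{a,s}\,e^{(z_a+\theta s)r},\qquad q_{a,0}=1,\qquad q_{a,s}=q_{a,s-1}\frac{L^+(z_a+\theta(s-1))}{L(z_a+\theta s)}.$$
The denominators are nonzero by (1), and the series terminates because $L^+(z_a+\theta n_a)=0$.

The span $U$ of the $\psi_a$ has dimension $p$. So it contains a nonzero function that vanishes at $r=0$ to some order $m\ge p-1$. Comparing coefficients of $r^{m-p+1}$ in (15) gives $m=N+p-1$.

**Step 2: solutions of hook type.** Factor $L-L^+=Q\widetilde Q$ with $Q$ monic of degree $k$, and put
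$$\varphi_a=Q(\partial)\psi_a/Q(z_a).$$
These functions have the form $t^{z_a/\theta}f_a(t)$ with $f_a(0)=1$ and $\deg f_a\le n_a$. Their span $Q(\partial)U$ has dimension $p$. Its $p$ vanishing orders at $r=0$ have two properties.

* The order $N+p-1-k$ occurs, by Step 1.
* The order $p-1-k=\deg\widetilde Q$ does not occur. Indeed, (15) shows that $\widetilde Q(\partial)\varphi$ vanishes at $r=0$ for every $\varphi\in Q(\partial)U$.

The remaining $p-1$ orders therefore have sum at least $\binom p2-(p-1-k)$. So the sum of all $p$ orders is at least $N+\binom p2$, and the Wronskian vanishes at $t=1$ to order at least $N$.

The ratio of the Wronskians in (2) is a polynomial in $t$ of degree at most $N$ with constant term $1$. So it equals $(1-t)^N$, and $f\in\mathcal W_\lambda$. Equality must then hold in the estimate above, so the remaining orders are $\{0,\dots,p-1\}\setminus\{p-1-k\}$. This says that $\tau(f)=(N-k,1^k)$.

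**Step 3: the eigenvalues.** We have $\Delta(\epsilon_a)=L(z_a+\theta)/(\theta L'(z_a))$. So (4) gives
$$w_a=-\frac{L^+(z_a)}{\theta L'(z_a)}\cdot\frac{Q(z_a+\theta)}{Q(z_a)}=\operatorname*{Res}_{v=z_a}\ G_\lambda(v)\frac{Q(v+\theta)}{Q(v)} .$$
The function $G_\lambda(v)Q(v+\theta)/Q(v)$ has no other poles and vanishes at infinity. It therefore equals $\sum_aw_a/(v-z_a)$, which is (6).

For $Q=1$, positivity of the $w_a$ shows that $G_\lambda$ has a zero between any two consecutive poles. This accounts for all $p-1$ zeros. So there are $\binom{p-1}k$ choices of $Q$ of degree $k$.

Different choices give different eigenvalues, since $Q(v+\theta)/Q(v)$ determines the monic polynomial $Q$. Also $K_{(N-k,1^k),\mathbf n}=\binom{p-1}k$, because a semistandard hook tableau of weight $\mathbf n$ is determined by its leg, which is an arbitrary $k$-subset of $\{2,\dots,p\}$. By Theorem A, we have found all solutions of this type.

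**Step 4: radicals.** Let $p=N\ge6$ and $k=1$. By (6), the eigenvalues of $\mathcal P_2$ are $\theta N\xi_j$ plus a polynomial in $\theta$ and the $\ell_i$. The $\xi_j$ are the roots of the monic polynomial
$$\frac{L(v)-L(v-\theta)}{\theta N},\qquad L(v)=\prod_i(v-\ell_i).$$
Treat $\theta,\ell_1,\dots,\ell_N$ as indeterminates and write $e_j=e_j(\ell)$. The coefficient of $v^{N-1-j}$ is $(-1)^j\frac{N-j}Ne_j$ plus a polynomial in $\theta,e_1,\dots,e_{j-1}$. So the $N-1$ nonleading coefficients, together with $\theta$ and $e_N$, freely generate the field $\mathbb F=\mathbb C(\theta,e_1,\dots,e_N)$. The Galois group of the polynomial over $\mathbb F$ is therefore $S_{N-1}$.

The field $\mathbb C(\theta,\ell)=\mathbb C(\theta,\lambda)$ is Galois over $\mathbb F$ with group $S_N$. Over this field, the Galois group of the polynomial is a normal subgroup of $S_{N-1}$ whose quotient is also a quotient of $S_N$. That quotient has order at most $2$. So the group contains $A_{N-1}$ and is not solvable. ∎

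## 7. Separation: proof of Theorem D

Assume that at most two of the $n_a$ exceed $1$. The case $p=1$ is trivial, so let $p\ge2$. Let $\mathcal B$ be the unital algebra generated by $\mathcal P_1,\dots,\mathcal P_{p-1}$ on $M$. Put $B_{\mathbf s}=\Delta(\mathbf s)C_{\mathbf s}(\mathbf 1)$. It suffices to show that every $B_{\mathbf s}$ lies in $\mathcal B$. We use induction on $k=|\mathbf s|$.

For $k=1$, invert the Vandermonde system $\mathcal P_m=\sum_az_a^mB_{\epsilon_a}$, $0\le m<p$.

Next, $Z=\sum_{i<j}(ij)$ lies in $\mathcal B$, because $\mathcal P_1+\theta Z=\sum_iy_i$ is scalar on $M$. For $k\ge2$, formula (13) with $h=1$ and $h=e_1$ gives
$$\sum_{|\mathbf s|=k}B_{\mathbf s}=\binom Nk,\qquad \sum_{|\mathbf s|=k}e_1(Y_{\mathbf s})B_{\mathbf s}=\binom{N-1}{k-1}\mathcal P_1+\theta\binom{N-2}{k-2}Z .$$
If $\mathbf s$ has at least two nonzero entries, then $B_{\mathbf s}\in\mathcal B$ by Proposition 3 and induction. At most two terms remain, say $B_{k\epsilon_a}$ and $B_{k\epsilon_b}$. The two equations determine them, because $e_1(Y_{k\epsilon_a})-e_1(Y_{k\epsilon_b})=k(z_a-z_b)\ne0$. This proves the first assertion.

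For the example, $\mathbf n=(14,9,13)$ and $(z_1,z_2,z_3)=(3+22\theta,\,2+13\theta,\,0)$. Identify $V_\lambda$ with the weight-$\mathbf n$ subspace of $(\mathbb C^3)^{\otimes36}$. Let $E_{ab}=\sum_iE_{ab}^{(i)}$ be the generators of $\mathfrak{gl}_3$. Formula (9) reads
$$T_i=\sum_az_aE_{aa}^{(i)}-\theta\sum_{a<b}\sum_{j\ne i}E_{ab}^{(i)}E_{ba}^{(j)}.$$
Therefore
$$\sum_iT_i=\sum_an_az_a-\theta\sum_{a<b}X_{ab},\qquad \sum_iT_i^2=\sum_an_az_a^2-\theta\sum_{a<b}(z_a+z_b)X_{ab}+\theta^2X_{123},$$
where
$$X_{ab}=E_{ab}E_{ba}-n_a,\qquad X_{123}=\sum_{i,j,l\text{ distinct}}E_{13}^{(i)}E_{32}^{(j)}E_{21}^{(l)}=E_{13}E_{32}E_{21}-X_{12}-X_{13}-n_1 .$$

By Schur–Weyl duality, the multiplicity space of $S^\tau$ is the weight-$\mathbf n$ space of the $\mathfrak{gl}_3$-module with highest weight $\tau$. In both cases it is one-dimensional.

* For $\tau=(18,9,9)$ the module is $\det^9\otimes\operatorname{Sym}^9$. The weight space is spanned by $\eta_1^5\eta_3^4$, with $E_{ab}=\eta_a\,\partial/\partial\eta_b$ for $a\ne b$.
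* For $\tau=(15,15,6)$ the module is $\det^{15}\otimes(\operatorname{Sym}^9)^*$. The weight space is spanned by $\eta_1\eta_2^6\eta_3^2$, with $E_{ab}=-\eta_b\,\partial/\partial\eta_a$ for $a\ne b$.

Applying the operators gives:

| $\tau$ | $X_{12}$ | $X_{13}$ | $X_{23}$ | $X_{123}$ |
|---|---|---|---|---|
| $(18,9,9)$ | $-9$ | $11$ | $-9$ | $9$ |
| $(15,15,6)$ | $-2$ | $-10$ | $5$ | $-26$ |

Both rows give
$$\mathrm{eig}_1=\sum_an_az_a+7\theta,\qquad \mathrm{eig}_2=\sum_an_az_a^2+30\theta+199\theta^2 .$$
By (4), these two values and $\mathrm{eig}_0=N$ determine $w_1,w_2,w_3$, and hence every $\mathrm{eig}_m$. ∎
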